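# A short proof of Lee's theorem on perfect subdivision tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee determined asymptotically the minimum degree that forces a perfect tiling by subdivisions of a fixed graph $H$. We give a short proof that quotes only the Kővári–Sós–Turán theorem and Dirac's theorem. It uses no regularity lemma, no absorbing set and no earlier tiling theorem. We also correct the value of the threshold for a family of disconnected graphs $H$.

## 1. Introduction

Fix a graph $H$ with at least one edge. A *tiling* of a graph $G$ is a family of vertex-disjoint subdivisions of $H$ in $G$ that covers $V(G)$. We call $G$ *tileable* if it has a tiling. Let $\delta_{\rm sub}(n,H)$ be the least integer $d$ such that every $n$-vertex graph of minimum degree at least $d$ is tileable.

Let $\mathcal P$ be the set of pairs
$$(p,q)=\bigl(|X|+e(H[Y]),\ |Y|+e(H[X])\bigr),\qquad X\subseteq V(H),\quad Y=V(H)\setminus X.$$
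This set is invariant under swapping the coordinates. Put
$$\alpha=\min_{(p,q)\in\mathcal P}\frac{p}{p+q}\in\Bigl(0,\frac12\Bigr],\qquad g=\gcd\{q-p:(p,q)\in\mathcal P\}.$$
In Lee's notation, $\alpha=1-1/\xi(H)$ and $g=\mathrm{hcf}_\xi(H)$, except that we write $g=0$ where he writes $\infty$.

Call $H$ *exceptional* if $g=2$ and $v(J)+e(J)$ is odd for some component $J$ of $H$. When $g=2$, the choice $X=\emptyset$ shows that $v(H)+e(H)$ is even. So exceptional graphs are disconnected.

**Theorem 1.** *Let*
$$\theta=\begin{cases}
\alpha & \text{if } g=1,\text{ or if } n \text{ is even and } H \text{ is exceptional},\\
\max\{\alpha,1/3\} & \text{if } g=2,\ n \text{ is even and } H \text{ is not exceptional},\\
1/2 & \text{otherwise.}
\end{cases}$$
*For every $\gamma>0$ and all $n\ge n_0(\gamma,H)$,*
$$\theta n-1\le \delta_{\rm sub}(n,H)\le(\theta+\gamma)n.$$

### Previous work

Apart from its treatment of exceptional graphs, Theorem 1 is the main result of Lee [8, Theorems 1.8 and 1.9]. His is the only earlier proof that I know. It uses Szemerédi's regularity lemma and the tiling theorems of Kühn and Osthus [6] and of Shokoufandeh and Zhao [9]. It also needs a bound on domination numbers, Andrásfai's theorem on odd cycles, and random absorbing sets built from three kinds of absorber and an exchanger.

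For $H$ without isolated vertices, Cheng, Wang and Yan [1] later showed that minimum degree $n/2+O_H(1)$ forces a spanning subdivision of $H$. This does not reach the cases with $\theta<1/2$, which are the difficult part of Lee's theorem.

### What is new

**The proof.** We cover almost all of $G$ with copies of one large complete bipartite graph, chosen slightly less unbalanced than the extreme ratio $\alpha:(1-\alpha)$. Such a copy remains tileable after losing *any* small set of even size. The leftover vertices can therefore borrow what they need from these copies, and nothing has to be reserved in advance. The almost-cover is also proved from scratch.

**A correction.** For even $n$, Lee states the value $\max\{\alpha,1/3\}$ for every $H$ with $g=2$. Theorem 1 thus contains his Theorem 1.8 (the case $g\ne2$) in full. It also contains all of his Theorem 1.9, except the lower bound when $H$ is exceptional, $\alpha<1/3$ and $n$ is even. By Theorem 1, that lower bound is false.

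Here is a direct counterexample. Let $H$ be a $4$-cycle together with twelve isolated vertices, so $g=2$ and $\alpha=1/8$. Suppose $n$ is a large multiple of $16$ and $\delta(G)\ge0.3n$. We can greedily remove $n/16$ four-cycles, since the remaining graph always has minimum degree at least $0.05n$. The other vertices serve as the isolated vertices, so $G$ is tileable. The gap is in [8, Proposition 3.5], whose proof assumes that each subdivision of $H$ lies within one component of $G$.

### Credit for ideas

The lower-bound constructions are Lee's. The two ways of lengthening a path in Section 4.2 underlie two of his absorbers, and he also splits cases by the size of a common neighbourhood.

Lemma 3 is a weak form of the bipartite case of Komlós's tiling theorem [4]. Improving a packing by repeatedly passing to smaller pieces is a known technique; see [4], DeBiasio, Faizullah and Khan [2], and Wang and Wei [10]. Covers by complete blow-ups replace the regularity lemma in [10] and in the work of Lang and Sanhueza-Matamala [7].

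### Tools

For sets $A,B\subseteq V(G)$, not necessarily disjoint, let $e(A,B)$ be the number of ordered pairs $(x,y)\in A\times B$ with $xy\in E(G)$. We quote two classical results.

**KST** (Kővári, Sós and Turán [5]). *Given $\eta>0$ and $s\ge1$, let $N$ be sufficiently large. If $|A|,|B|\le N$ and $e(A,B)\ge\eta N^2$, then there is a copy of $K_{s,s}$ with one side in $A$ and the other in $B$.*

This is the usual theorem applied to the $A\times B$ adjacency matrix. The two sides are disjoint because $G$ has no loops.

**Dirac's theorem** [3]. *A graph on $N\ge3$ vertices with minimum degree at least $N/2$ has a Hamilton cycle.*

## 2. Tiling complete bipartite graphs

Consider a properly $2$-coloured subdivision of $H$, and let $X$ and $Y$ be the sets of original vertices of each colour. Edges of $H$ inside $X$ or inside $Y$ are subdivided an odd number of times, and the other edges an even number of times. The smallest such subdivision has class sizes $(p,q)$ as in the definition of $\mathcal P$. Subdividing an edge twice more adds $(1,1)$. Hence, for $x+y>0$,

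$$K_{x,y}\text{ is tileable}\iff (x,y)=(j,j)+\text{a nonempty sum of members of }\mathcal P\text{, for some integer }j\ge0. \tag{1}$$

Repeated summands are allowed.

**Lemma 2.** *Suppose $g\in\{1,2\}$.*

1. *For each integer $d$ divisible by $g$, the graph $K_{x,x+d}$ is tileable for all large $x$.*
2. *If $H$ is exceptional, the disjoint union $2K_{x,x+1}$ of two copies of $K_{x,x+1}$ is tileable for all large $x$.*

*Proof.* The set of differences $q-p$ is closed under negation and has greatest common divisor $g$. So $d$ is a nonempty sum of such differences. The corresponding pairs add up to some $(x_0,x_0+d)$, and (1) gives the first part for all $x\ge x_0$.

For the second part, let $J$ be a component of $H$ with $v(J)+e(J)$ odd. Subdivide every edge of $H$ once. The resulting bipartite graph has even order $v(H)+e(H)$, so the part coming from $J$ and the rest both have odd order. Embed one of these two parts in each copy of $K_{x,x+1}$. What remains of each copy is a complete bipartite graph whose sides differ by a fixed even number. It is tileable for large $x$ by the first part. ∎

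## 3. Covering almost all vertices

A *$K$-packing* is a family of vertex-disjoint copies of a graph $K$.

**Lemma 3.** *Let $1\le a<b$ be integers and let $\gamma,\varepsilon\in(0,1)$. If $n$ is large, then every $n$-vertex graph $G$ with $\delta(G)\ge(\frac a{a+b}+\gamma)n$ has a $K_{a,b}$-packing that misses at most $\varepsilon n$ vertices.*

*Proof.* Call $\rho>0$ *good* if, for every integer $t\ge1$ and all $n$ large in terms of $t$, every such $G$ has a $K_{at,bt}$-packing that misses at most $\rho n$ vertices. Clearly $1$ is good. Put $c=\gamma/(12b)$. It suffices to show that if $\rho$ is good, then so is $(1-c)\rho$.

Fix $t$, choose an integer $T\ge 2t/(c\rho)$, and let $n$ be large. Take a $K_{aT,bT}$-packing whose uncovered set $U$ has size at most $\rho n$. Call its members the *old copies*.

*We first cover part of $U$.* The small sides of the old copies contain at most $an/(a+b)$ vertices. So each vertex of $U$ has at least $\gamma n$ neighbours outside them. Form a set $W$ by adding to $U$ a uniformly random set of $T$ vertices from each large side. Each of these neighbours lies in $W$ with probability at least $1/b$. Hence we can fix a choice with
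$$e(U,W)\ge\gamma n|U|/b=12cn|U|.$$

Take a maximal family of disjoint copies of $K_{at,bt}$ in $G[W]$ whose large sides lie in $U$. Let $Z$ be the set of vertices they cover. By maximality and KST, $e(U\setminus Z,W\setminus Z)=o(n^2)$. At most $2n|Z|$ ordered pairs have an entry in $Z$, so $|Z|\ge6c|U|-o(n)$. At least half of $Z$ lies in $U$, and therefore
$$|U\setminus Z|\le(1-3c)\rho n+o(n).$$

*We now repack the old copies.* Deleting $Z$ from an old copy leaves a $K_{aT,y}$ with $aT\le(b-1)T\le y\le bT$. Since $1\le y/(aT)\le b/a$, there are real numbers $\lambda,\mu\ge0$ with
$$(aT,y)=\lambda(at,bt)+\mu(bt,at).$$
Rounding $\lambda$ and $\mu$ down gives a $K_{at,bt}$-packing of $K_{aT,y}$ that misses at most $2(a+b)t$ vertices. There are at most $n/((a+b)T)$ old copies, so we lose at most $2tn/T\le c\rho n$ vertices in this way.

Together with the copies covering $Z$, we obtain a $K_{at,bt}$-packing of $G$ that misses at most $(1-2c)\rho n+o(n)\le(1-c)\rho n$ vertices. ∎

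## 4. The upper bound

Since $\gamma$ is arbitrary, it suffices to show that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(\theta+\gamma)n$ is tileable.

### 4.1. Minimum degree above one half

Let $h=v(H)+e(H)$. We show that $\delta(G)\ge n/2+h$ suffices for every $H$. This settles the last case in the definition of $\theta$.

Subdividing every edge of $H$ once gives a bipartite graph on $h$ vertices. By KST, $G$ contains a copy $F$ of it. Every vertex of $G$ has at least $n/2$ neighbours outside $F$. So $G-V(F)$ has a Hamilton cycle $C$, by Dirac's theorem.

Let $xy$ be an edge of $F$. Each of $x$ and $y$ is adjacent to more than half of the vertices of $C$. Hence $C$ has consecutive vertices $z,z'$ with $xz,yz'\in E(G)$. Replace $xy$ by the path formed by $xz$, $C-zz'$ and $z'y$. The result is a spanning subdivision of $H$.

### 4.2. The remaining cases

Now either $g=1$, or $g=2$ and $n$ is even. In both cases $\delta(G)\ge(\alpha+\gamma)n$.

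**Step 1: blocks.** By Lemma 2, we can fix an even integer $m$ such that
$$K_{m-1,m-1},\qquad K_{m,m},\qquad K_{m,m+g}$$
are tileable, and such that $2K_{m,m+1}$ is tileable if $H$ is exceptional. By the same lemma, we can fix $r>2m$ such that $K_{r-i,r-j}$ is tileable for all $i,j\in\{0,\dots,2m\}$ with $i+j$ even.

Choose $(p,q)\in\mathcal P$ with $p/(p+q)=\alpha$. Since $g\ne0$, we have $p<q$. Put
$$a=r+\ell p,\qquad b=r+\ell q,\qquad k=a+b.$$
Here $\ell$ is a constant so large that $a/k\le\alpha+\gamma/2$ and KST applies with $(\eta,s,N)=(\gamma^2/2,m,k)$. Since $(a-i,b-j)=(r-i,r-j)+\ell(p,q)$, criterion (1) gives the key property:

$$K_{a,b}-S\text{ is tileable for every vertex set } S \text{ of even size at most } 2m. \tag{2}$$

By Lemma 3, $G$ has a $K_{a,b}$-packing whose uncovered set $U$ satisfies
$$|U|\le\frac{\gamma^2n}{12k}.$$
Call the vertex sets of its members *blocks*.

**Step 2: patches.** Call a pair $(A,B)$ of vertex sets *dense* if $e(A,B)\ge\gamma^2n^2$. By the minimum degree condition, $(A,V(G))$ is dense whenever $|A|\ge\gamma n$.

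An *$(A,B)$-patch* is a copy of $K_{m,m}$ with sides $X\subseteq A\cap P$ and $Y\subseteq B\cap Q$, where $P$ and $Q$ are blocks, possibly equal.

**Claim.** *If $(A,B)$ is dense and at most $2|U|$ blocks are forbidden, then some $(A,B)$-patch avoids the forbidden blocks.*

*Proof.* The set $U$ and the forbidden blocks together contain at most $3k|U|\le\gamma^2n/4$ vertices. These vertices occur in at most $\gamma^2n^2/2$ of the pairs counted by $e(A,B)$. There are at most $(n/k)^2$ ordered pairs $(P,Q)$ of permitted blocks, so one of them satisfies
$$e(A\cap P,B\cap Q)\ge\gamma^2k^2/2.$$
Now apply KST. ∎

We will choose at most $|U|$ patches, one after another, so that $U$ and the patches together span a tileable graph. By the Claim, we can make each patch avoid all blocks met by earlier patches. Every block then loses $0$, $m$ or $2m$ vertices, and its remainder is tileable by (2). So this will complete the proof.

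**Step 3: covering $U$.** For each $u\in U$, the pair $(N(u),V(G))$ is dense. A patch for this pair forms a $K_{m,m+1}$ together with $u$. If $g=1$, this graph is tileable, and we are done.

Suppose $g=2$. Then $n$ and $k=2r+\ell(p+q)$ are even, so $|U|$ is even. Split $U$ into pairs. If $H$ is exceptional, the construction just given covers each pair by a tileable $2K_{m,m+1}$, and again we are done.

Otherwise $\delta(G)\ge(1/3+\gamma)n$. Consider one of the pairs $\{u,v\}$, and put $A=N(u)$ and $B=N(v)$. There are three cases.

*Case (a): $|A\cap B|\ge\gamma n$.* Take an $(A\cap B,V(G))$-patch. Together with $u$ and $v$ it forms a $K_{m,m+2}$, which is tileable.

*Case (b): $(A,B)$ is dense.* Take an $(A,B)$-patch, with sides $X\subseteq A$ and $Y\subseteq B$. Set aside vertices $x'\in X$ and $y'\in Y$, and tile the remaining $K_{m-1,m-1}$. Choose an edge $xy$ of this tiling, with $x\in X$ and $y\in Y$, and replace it by the path $x\,u\,x'\,y'\,v\,y$.

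*Case (c): neither (a) nor (b) holds.* Then $|A\cup B|\ge(2/3+\gamma)n$, so every vertex has at least $2\gamma n$ neighbours in $A\cup B$. Hence
$$e(A,A)+e(A,B)\ge2\gamma n|A|\ge2\gamma^2n^2.$$
Since $(A,B)$ is not dense, $(A,A)$ is. Take an $(A,A)$-patch, tile it, and replace one edge $xy$ of the tiling by the path $x\,u\,y$. By symmetry $(B,B)$ is also dense, and we cover $v$ in the same way with a second patch.

In each case we cover $u$ and $v$ using at most two patches. This proves the upper bound. ∎

## 5. The lower bound

A non-tileable $n$-vertex graph $G$ shows that $\delta_{\rm sub}(n,H)\ge\delta(G)+1$. By (1) and $\alpha\le1/2$, every tileable $K_{x,y}$ satisfies
$$x\ge\alpha(x+y)\qquad\text{and}\qquad y-x\in g\mathbb Z.$$

**The bound $\alpha n-1$, for every $H$.** Take $K_{x,n-x}$ with $x=\lceil\alpha n\rceil-1$. It has minimum degree $x$ and violates the first condition.

**The bound $n/2-1$, in the last case of the definition of $\theta$.** Here either $n$ is odd and $g\ne1$, or $n$ is even and $g\notin\{1,2\}$. Take the $n$-vertex complete bipartite graph whose sides differ by $1$ or $2$, respectively. It has minimum degree at least $n/2-1$ and violates the second condition.

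**The bound $n/3-1$, when $g=2$ and $H$ is not exceptional.** Since $g=2$, the sum $p+q$ is even for every $(p,q)\in\mathcal P$. For $X=\emptyset$ this sum is $v(H)+e(H)$, and for $X=\{w\}$ it is $v(H)+e(H)-d_H(w)$. So all degrees in $H$ are even.

Let $J'$ be a bipartite subdivision of a component $J$ of $H$. Summing degrees over one side shows that $e(J')$ is even. Also $v(J')-e(J')=v(J)-e(J)$ is even, because $H$ is not exceptional. Hence $v(J')$ is even.

Let $G$ be the disjoint union of $K_{x,x+1}$ and $K_{n-2x-1}$, where $x=\lfloor n/3\rfloor$. Then $\delta(G)\ge n/3-2$. A tiling of $G$ would partition the $2x+1$ vertices of $K_{x,x+1}$ into bipartite subdivisions of components of $H$. These all have even order, so $G$ is not tileable.

Together these bounds give $\delta_{\rm sub}(n,H)\ge\theta n-1$, which completes the proof of Theorem 1. ∎
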